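\documentclass[preprint,pra,aps]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Quantum inseparability of Bell-diagonal states beyond two qubits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Separability is decided for the whole fifteen-parameter family of $4\times4$
states with maximally disordered subsystems and diagonal Pauli correlation
matrix, i.e.\ for all mixtures of products of two Bell states. Such a state is
separable if and only if it has positive partial transpose and satisfies twelve
explicit inequalities. The separable states form a polytope with 60 vertices and
1280 facets, which takes the place of the octahedron of the $2\times2$ case. The
criterion is restated in terms of eigenvalues and of teleportation. It is also
proved that, for the Bell bases built on finite abelian groups, these two
polytopes are the only ones that occur.
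\end{abstract}

\maketitle

\section{Introduction}

A compound quantum system can be in a state that no local preparation
reproduces, even with shared randomness. For pure states this was noticed by
Einstein, Podolsky and Rosen and by Schr\"odinger \cite{epr}, and it is easy to
recognize. For mixed states the notion was made precise by Werner \cite{werner},
and recognizing it is much harder.

One of the first complete answers was given by R.~and M.~Horodecki \cite{hh}.
They showed that the two-qubit states with maximally disordered subsystems
reduce to mixtures of the Bell states, which fill a tetrahedron, and that the
separable ones fill an octahedron inside it. The same octahedron is singled out
by the $\alpha$-entropy inequalities and by the classical bound on teleportation
fidelity.

Soon afterwards positivity of the partial transpose (PPT) was found to decide
separability of all $2\times2$ and $2\times3$ states \cite{ppt}. In higher
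dimensions there are inseparable PPT states, whose entanglement is bound
\cite{bound}, and the general problem is NP-hard \cite{gurvits}. The entropy
inequalities and their strengthening by majorization \cite{nk} do not detect
these states \cite{hiroshima}. The analogue of the octahedron has therefore been
sought for Bell-diagonal states of larger systems \cite{bhn}. For the cyclic
Bell bases in dimensions 3 and 4, numerical classifications leave about $5\%$
and $23\%$ of the PPT states undecided \cite{popp}.

The closest relative of the two-qubit family consists of the mixtures of
products of two Bell states, regarded as $4\times4$ states. Benatti, Floreanini
and Piani \cite{bfp} determined when the equal-weight mixtures (``lattice
states'') are PPT and found bound entanglement among them. More of it was
detected \cite{bfl} with the Breuer--Hall map \cite{bh}. Benatti and Karbalaii
\cite{bk} proved separability in many cases by decomposition into rank-four
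states, which they called special quadruples, but some equal-weight states
remained undecided. M\"uller-Hermes \cite{mh} found the vertices of the PPT
polytope. Xu {\it et al.} \cite{xsw,xu} obtained necessary conditions for
separability from the anticommutation graph of the Pauli operators. Most
recently, Patra and Hiesmayr \cite{ph} showed, by decomposing the 11036 vertices
of a polytope, that a state of this family is separable if its six largest
eigenvalues sum to at most $1/2$. To our knowledge, no explicit necessary and
sufficient condition has been given for this family, nor for any other full
Bell-diagonal simplex beyond two qubits.

The purpose of this paper is to give such a condition. We prove that the
separable states of the family are exactly the mixtures of the sixty special
quadruples, and we find all the inequalities that bound them. The proof is
analytic. In Sec.~\ref{bell} we recall how symmetry reduces the problem. In
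Sec.~\ref{hs} we derive necessary conditions, and in Sec.~\ref{max} we prove
that they are sufficient (Theorem~1). In Sec.~\ref{info} the criterion is
expressed in terms of eigenvalues and of teleportation. In Sec.~\ref{other} we
show that for every other Bell basis of this kind the separable set has
infinitely many extreme points (Theorem~2).

\section{Inseparability of Bell-diagonal states}\label{bell}

A state is separable if it is a mixture of product states, and inseparable
otherwise. Let $G$ be a finite abelian group of order $d\geq2$, and let
$\{|g\rangle\}_{g\in G}$ be the standard basis of $\mathbb C^d$. To a label
$y=(a,\kappa)\in V=G\times\hat G$ there corresponds the unitary
$W_y|g\rangle=\kappa(g)|g+a\rangle$. The Bell basis and the Bell-diagonal states
are
\begin{equation}
\Phi_x=(W_x\otimes I)\frac1{\sqrt d}\sum_g|g\rangle|g\rangle,\qquad
\varrho=\sum_{x\in V}p_x|\Phi_x\rangle\langle\Phi_x| .
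\end{equation}
Both reductions of $\varrho$ equal $I/d$. The operators $W_y\otimes\bar W_y$ are
diagonal in the Bell basis, and the correlations
$t_y={\rm Tr}\,\varrho\,(W_y\otimes\bar W_y)$ are the Fourier transform of $p$.
We identify $\varrho$ with the vector $t$.

We use the standard twirling argument \cite{werner,vw}. Averaging any state over
the local unitaries $W_x\otimes\bar W_x$ gives the Bell-diagonal state with the
same $t$, and it preserves separability. Applying this to the product vectors
$\phi\otimes\bar\psi$, one finds that the separable Bell-diagonal states form
the set
\begin{equation}
{\cal S}_G={\rm conv}\{t(\phi,\psi)\},\qquad
t_y(\phi,\psi)=u_y(\phi)\overline{u_y(\psi)},\qquad
u_y(\phi)=\langle\phi|W_y|\phi\rangle ,
\label{sep}
\end{equation}
where $\phi,\psi$ run over unit vectors. For $G=\mathbb Z_2$ this is the
octahedron of Ref.~\cite{hh}.

\section{Positivity and separability conditions in the Hilbert--Schmidt space}
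\label{hs}

Until Sec.~\ref{other} we take $G=\mathbb Z_2^2$. The $W_y$ may then be replaced
by the sixteen Hermitian operators $P_y=\sigma_m\otimes\sigma_n$,
$m,n=0,\dots,3$, with $\sigma_0=I$. The labels form the group $V=\mathbb F_2^4$,
and
\begin{equation}
\varrho=\frac1{16}\Big(I\otimes I+\sum_{e\neq0}t_e\,P_e\otimes P_e^T\Big),
\qquad t\in\mathbb R^{15}.
\label{form}
\end{equation}
Define the characters $\chi_x(y)=\pm1$ by $P_xP_y=\chi_x(y)P_yP_x$. Then
\begin{equation}
t_e=\sum_x\chi_x(e)\,p_x,\qquad p_x=\tfrac1{16}(1+\chi_x\cdot t).
\label{fourier}
\end{equation}
Scalar products run over the fifteen nonzero labels, and juxtaposition of two
vectors denotes their componentwise product.

We label the fifteen operators, in the well-known way \cite{sp}, by the {\it
edges} joining six {\it points} $1,\dots,6$. The operators
\[
\gamma_1=\sigma_1\otimes I,\qquad\gamma_2=\sigma_2\otimes I,\qquad
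\gamma_{2+n}=\sigma_3\otimes\sigma_n\quad(n=1,2,3)
\]
anticommute and have product $-I$. For $a,b\leq5$ put $P_{a6}=\gamma_a$, and let
$P_{ab}$ be the Pauli operator proportional to $\gamma_a\gamma_b$. Two of these
operators anticommute iff their edges are adjacent, i.e.\ share one point. Three
disjoint edges form a {\it matching}. There are fifteen matchings, and the three
operators of a matching commute and have product $\pm I$. The five edges at the
point $a$ form the {\it star} $S_a$. The labels of a star span $V$ and sum to
zero, so the $\chi_x$ restrict on a star to the sixteen sign patterns with
product $+1$.

Let $K$ be the group of vectors $k\in\{\pm1\}^{15}$ whose product over every
matching is $+1$. It contains the vector $k^{(a)}$, equal to $+1$ on $S_a$ and
to $-1$ elsewhere. It also contains the vector equal to $-1$ exactly on two
disjoint triangles. The first proposition restates the known PPT conditions
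\cite{bfp,mh}.

\medskip\noindent{\bf Prop. 1} {\it For any fixed $a$, the group $K$ consists of
the 32 vectors $\chi_x$ and $\chi_xk^{(a)}$. The operator (\ref{form}) is a PPT
state iff $1+k\cdot t\geq0$ for all $k\in K$.}

\medskip\noindent{\it Proof.}--- Define $\tau$ by $P_e^T=\tau_eP_e$. Conjugating
or transposing the relation $P_eP_{e'}P_{e''}=\pm I$ of a matching shows that
$\chi_x,\tau\in K$. Neither $\tau$ nor $k^{(a)}$ is a character: $\tau$ has
product $-1$ on the three operators $\sigma_m\otimes I$, and $k^{(a)}$ is
trivial on a set that spans $V$.

Next, for disjoint edges $e,e'$ outside $S_6$, the product $k_ek_{e'}$ is the
value of $k$ on an edge of $S_6$. Any two edges outside $S_6$ are joined by a
chain of successively disjoint such edges. So $k$ is fixed by $k_{12}$ and its
values on $S_6$. The closed chain
\begin{equation}
12,\ 34,\ 15,\ 23,\ 45,\ 12
\label{chain}
\end{equation}
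forces the product of $k$ over $S_6$ to be $+1$. Thus $|K|\leq32$, and
$K=\{\chi_x,\chi_x\tau\}=\{\chi_x,\chi_xk^{(a)}\}$. Partial transposition
replaces $t$ by $\tau t$, and (\ref{fourier}) completes the proof. $\square$

\medskip
The next conditions are instances of the criterion of Refs.~\cite{xsw,xu}. We
include a direct proof.

\medskip\noindent{\bf Prop. 2} {\it For any separable state (\ref{form}),}
\begin{equation}
\sum_{e\in S_a}|t_e|\leq1,\qquad\sum_{e\notin S_a}|t_e|\leq2,\qquad
a=1,\dots,6.
\label{twelve}
\end{equation}

\noindent{\it Proof.}--- For a unit vector $\phi$ put
$r_a=\sum_{e\in S_a}u_e(\phi)^2$. The operator $\sum_{e\in S_a}u_e(\phi)P_e$ has
square $r_aI$ and mean value $r_a$, so $r_a\leq1$. Purity gives
$\sum_eu_e(\phi)^2=3$. Each edge lies in two stars, so $\sum_ar_a=6$. Hence every
$r_a$ equals 1, and $\sum_{e\notin S_a}u_e(\phi)^2=2$. The Schwarz inequality now
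gives (\ref{twelve}) for $t(\phi,\psi)$, and convexity extends it to the set
(\ref{sep}). $\square$

\section{$4\times4$ systems with maximally disordered subsystems}\label{max}

Let $\phi,\psi$ be joint eigenvectors of the operators of one matching. Then
$t(\phi,\psi)$ vanishes outside the matching, and on the matching it is any
triple of signs with product $+1$. These $15\times4=60$ separable states are the
special quadruples of Ref.~\cite{bk}. Let $\cal L$ be their convex hull. They
have equal length, so all of them are vertices of $\cal L$.

We shall find the facets of $\cal L$. Since $\cal L$ contains plus and minus
every coordinate unit vector, the origin is an interior point. The dual
\[
{\cal L}^*=\{z:\ 1+z\cdot t\geq0\ \text{ for all }t\in{\cal L}\}
\]
is therefore a polytope, and $t\in\cal L$ iff $1+z\cdot t\geq0$ for all vertices
$z$ of ${\cal L}^*$. Explicitly, $z\in{\cal L}^*$ iff the triple of its values on
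every matching lies in the tetrahedron
\begin{equation}
{\cal T}=\{w\in\mathbb R^3:\ 1+s\cdot w\geq0\ \text{ for all }s\in\{\pm1\}^3
\text{ with }s_1s_2s_3=1\},
\end{equation}
whose vertices are the same four vectors $s$. Thus ${\cal L}^*$ consists of
fifteen interlocking copies of the two-qubit tetrahedron. It is invariant under
permutations of the six points and under multiplication by $K$.

A {\it pentagon} $F$ is a cycle of five edges. There are 72 of them. The other
five edges on the same five points form a pentagon $F'$. Let $z^F$ be equal to
$-\frac12$ on $F$, to $+\frac12$ on $F'$, and to $0$ on the remaining star.

\medskip\noindent{\bf Prop. 3} {\it Every vertex of ${\cal L}^*$ is one of the
following:

(a) an element of $K$;

(b) a vector equal to $-\chi_x$ on a star and to $0$ elsewhere;

(c) a vector $\chi_xz^F$.}

\medskip\noindent{\it Proof.}--- The list is invariant under the symmetries of
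${\cal L}^*$; note that $k^{(a)}z^F=z^{F'}$ when $F$ avoids $a$. So we may apply
these symmetries freely. Call a coordinate (or its edge) {\it sharp} if it equals
$\pm1$, and call a matching {\it tight} if its triple lies on the boundary of
$\cal T$. We need three elementary facts.

(T1) A triple $(s,w,w')$ with $s=\pm1$ lies in $\cal T$ iff $w'=sw$ and
$|w|\leq1$.

(T2) A triple in $\cal T$ with no sharp coordinate saturates at most one of the
four inequalities. A triple with exactly one sharp coordinate saturates two.

(T3) Let $f$ be the even $2\pi$-periodic function with $f(\theta)=1-2\theta/\pi$
on $[0,\pi]$. The triple $(f(\theta_1),f(\theta_2),f(\theta_3))$ lies on the
boundary of $\cal T$ iff
\begin{equation}
\pm\theta_1\pm\theta_2\pm\theta_3\equiv0\pmod{2\pi}
\label{rel}
\end{equation}
for some choice of signs. Indeed, for angles in $[0,\pi]$ the four inequalities
read $\theta_1+\theta_2+\theta_3\leq2\pi$ and $\theta_i\leq\theta_j+\theta_k$,
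and equality in one of them implies the other three.

Let $z$ be a vertex, and write $z_e=f(\theta_e)$. All congruences below are
modulo $2\pi$. The sign of each $\theta_e$ is at our disposal, adding $\pi$ to
$\theta_e$ reverses $z_e$, and $e$ is sharp iff $2\theta_e\equiv0$. By a {\it
deformation} we mean a change $\theta_e\to\theta_e+\epsilon\delta_e$, with
$\delta\neq0$ and $\delta_e=0$ on sharp edges, which preserves a relation
(\ref{rel}) for every tight matching. For small $|\epsilon|$ a deformation would
move $z$ along a straight line inside ${\cal L}^*$, in both directions. Hence
{\it a vertex admits no deformation}. We distinguish four cases.

\medskip{\it Case 1: two adjacent edges are sharp.} We may assume
$z_{12}=z_{13}=1$. Let $\{i,j,k\}=\{4,5,6\}$. By (T1),
$z_{2i}=z_{3i}=z_{jk}=:b_i$. Put $b_0=z_{23}$ and $w_i=z_{1i}$. The remaining
matchings impose
\[
(w_i,b_0,b_i)\in{\cal T},\qquad(w_i,b_j,b_k)\in{\cal T},\qquad i=4,5,6.
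\]
These are six triples in seven variables. By (T2), some variable is sharp.

Suppose that one of the $b$'s is sharp. The system is symmetric in the four
$b$'s, so let $b_0=s=\pm1$. Then $w_i=sb_i$, and the only condition left is
$(b_4,b_5,b_6)\in s\cal T$. At a vertex all the coordinates are therefore sharp,
and $z\in K$.

Otherwise, say, $w_4=s=\pm1$, so that $b_4=sb_0$ and $b_6=sb_5$. Four variables
remain, subject to $(w_5,b_0,b_5)\in\cal T$ and $(w_6,b_0,sb_5)\in\cal T$. Four
inequalities must be saturated, so $w_5$ and $w_6$ are sharp by (T2). The $b$'s
can then be multiplied by any common factor close to 1, so they vanish. Thus $z$
is $\pm1$ on $S_1$ and zero elsewhere. If its five signs had product $+1$, it
would be the midpoint of some $\chi_x$ and $\chi_xk^{(1)}$. So the product is
$-1$, which gives (b).

\medskip{\it Case 2: at least two edges are sharp, but no two adjacent ones.} By
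(T1) the sharp edges form a matching, and we may assume
$z_{12}=z_{34}=z_{56}=1$. Again by (T1), $z$ is invariant under the permutation
$(12)(34)(56)$, which leaves six variables. This permutation groups into four
pairs the eight matchings that contain no sharp edge. By (T2), at most four
different inequalities are saturated. This is too few for a vertex.

\medskip{\it The cube.} The two remaining cases have a common first step. Regard
the eight edges $1i$, $2j$, with $i,j\in\{3,4,5,6\}$, as the corners of a cube in
which $1i$ is linked to $2j$ for $i\neq j$. The twelve links correspond to the
twelve matchings $\{1i,2j,kl\}$ that do not contain $12$. For every tight link
fix a relation $\theta_{2j}\equiv\pm\theta_{1i}\pm\theta_{kl}$, and call the
coefficient of $\theta_{1i}$ the sign of the link. The sign of a cycle is the
product of the signs of its links. It does not depend on the signs chosen for the
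angles.

Suppose that no corner is sharp and that at least eleven links are tight. We
claim that some face has four tight links and negative sign. If not, every cycle
of tight links is positive, because it is a sum modulo 2 of faces whose links are
all tight. We can then assign $\delta=\pm1$ to the corners so that
$\delta_{2j}/\delta_{1i}$ is the sign of the link, for every tight link. With
$\delta=0$ on all other edges this is a deformation, which proves the claim.
After renumbering, the negative face has the corners $13,25,14,26$, in this cyclic
order. The third edges of its links are then $46,36,35,45$.

\medskip{\it Case 3: exactly one edge is sharp.} Let $z_{12}=1$. By (T1),
disjoint edges on the points $3,4,5,6$ carry equal values. Eleven variables
remain, so by (T2) at least eleven links are tight, and there is a negative face.
We may take $\theta_{46}=\theta_{35}=\alpha$ and $\theta_{36}=\theta_{45}=\beta$.
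With suitable signs, the angles $\vartheta_1,\dots,\vartheta_4$ of its corners
satisfy
\[
\vartheta_2\equiv\vartheta_1+s_1\alpha,\quad
\vartheta_3\equiv\vartheta_2+s_2\beta,\quad
\vartheta_4\equiv\vartheta_3+s_3\alpha,\quad
-\vartheta_1\equiv\vartheta_4+s_4\beta,
\]
where $s_i=\pm1$. Hence $2\vartheta_1+(s_1+s_3)\alpha+(s_2+s_4)\beta\equiv0$. For
$(s_1s_3,s_2s_4)=(-,-)$, $(+,-)$, $(+,+)$, $(-,+)$, the left-hand side is
congruent to $2\vartheta_1$, $2\vartheta_2$, $2\vartheta_3$, $2\vartheta_4$,
respectively. So one of the corners is sharp, a contradiction.

\medskip{\it Case 4: no edge is sharp.} By (T2) all fifteen matchings are tight,
so there is a negative face. Its corners form the lower right block of the array
\[
\begin{matrix}12&35&46\\36&14&25\\45&26&13\end{matrix}
\]
The entries are the nine edges between $\{1,5,6\}$ and $\{2,3,4\}$, and the rows
and columns are the six matchings made of these edges. Choose the signs of the
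nine angles so that every row sums to zero. The coefficients of the column
relations then form a $3\times3$ matrix of signs, defined up to reversing whole
rows and columns. Its product over the lower right block is the sign of the face,
namely $-1$.

Take a representative with the fewest minus signs. It has at least one, and at
most one in each row and each column. If it has just one, at the edge $e$, then
subtracting all column relations from all row relations gives $2\theta_e\equiv0$,
which is excluded. If it has two, we may permute rows and columns to put them at
positions $(1,3)$ and $(3,1)$. Reversing rows 1 and 3 and column 2 then puts the
minus signs exactly on the diagonal. So we may always assume that there are three
minus signs, in different rows and columns.

Any two disjoint edges of the array share a row or a column, and the array
contains no triangle. The three edges with a minus sign therefore have a common
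point. Renumber the points so that the array joins $\{4,5,6\}$ to $\{1,2,3\}$ and
the common point is 6. Exchanging 4 and 5 if necessary, we have
\[
\theta_{6i}+\theta_{4j}+\theta_{5k}\equiv0,\qquad
-\theta_{6i}+\theta_{4k}+\theta_{5j}\equiv0
\]
for the cyclic permutations $(i,j,k)$ of $(1,2,3)$. Adding these, we see that any
two of the three sums $\theta_{4j}+\theta_{5j}$ are opposite. So all three are
$0$ or all three are $\pi$. Multiplication by $\chi_{56}$ turns the second
possibility into the first. Consequently $z$ has the form
\begin{equation}
\begin{gathered}
z_{4i}=z_{5i}=f(\xi_i),\qquad z_{6i}=f(\xi_j-\xi_k),\qquad z_{jk}=f(\eta_i),\\
z_{46}=f(\alpha),\qquad z_{56}=f(\beta),\qquad z_{45}=f(\omega).
\end{gathered}
\label{nine}
\end{equation}
The six matchings of the array are tight for all values of these nine angles.
Tightness of the other nine matchings means that, for $i=1,2,3$ and with
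independent signs,
\[
({\rm A}_i)\ \ \pm\alpha\equiv\eta_i\pm\xi_i,\qquad
({\rm B}_i)\ \ \pm\beta\equiv\eta_i\pm\xi_i,\qquad
({\rm C}_i)\ \ \pm\omega\equiv\eta_i\pm(\xi_j-\xi_k).
\]

Suppose that $\beta\equiv\pm\alpha$. As long as we maintain this relation,
$({\rm B}_i)$ follows from $({\rm A}_i)$. This leaves six homogeneous linear
equations for the increments of eight angles, so there is a deformation. Hence
$\beta\not\equiv\pm\alpha$, and we can choose the sign of each $\eta_i$ so that
\[
\eta_i-\xi_i\equiv\pm\alpha,\qquad\eta_i+\xi_i\equiv\pm\beta .
\]
Write $(\xi_1,\eta_1)=(\lambda,\mu)$. Then each $(\xi_i,\eta_i)$ is one of
$\pm(\lambda,\mu)$, $\pm(\mu,\lambda)$, possibly shifted by $(\pi,\pi)$. The
shift can be removed: the element of $K$ which reverses the triangles
$\{4,5,i\}$ and $\{6,j,k\}$ acts on (\ref{nine}) by adding $\pi$ to $\xi_i$,
$\eta_i$ and $\omega$. The three pairs are different, because no $z_{6i}$ is
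sharp. So two of them are opposite. After permuting $1,2,3$ and renaming
$\lambda,\mu$, we have
\[
(\xi_1,\eta_1)=(\lambda,\mu),\qquad(\xi_2,\eta_2)=(-\lambda,-\mu),\qquad
(\xi_3,\eta_3)=(\mu,\lambda),
\]
with $\alpha\equiv\pm(\mu-\lambda)$ and $\beta\equiv\pm(\mu+\lambda)$. Conditions
$({\rm C}_1)$, $({\rm C}_2)$, $({\rm C}_3)$ now say that $\omega$ is congruent,
up to sign, to
\[
\lambda\ \text{ or }\ \lambda+2\mu,\qquad
\lambda\ \text{ or }\ \lambda-2\mu,\qquad
\lambda\ \text{ or }\ 3\lambda ,
\]
respectively.

If $\omega\equiv\pm\lambda$, all the relations hold identically in $\lambda$ and
$\mu$, and there is a deformation. Therefore $3\lambda\equiv\pm(\lambda+2\mu)$
and $3\lambda\equiv\pm(\lambda-2\mu)$. A plus sign in front of either bracket
would make $46$ or $56$ sharp. Hence
\[
4\lambda+2\mu\equiv4\lambda-2\mu\equiv0 .
\]
So $4\mu\equiv0$. As $23$ is not sharp, $2\mu\equiv\pi$ and $4\lambda\equiv\pi$.
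Reversing all the angles if necessary, we get $\mu=\pi/2$, and $\lambda$ is an
odd multiple of $\pi/4$. By (\ref{nine}), $z$ vanishes on $S_3$ and equals
$\pm\frac12$ elsewhere.

For $\lambda=\pi/4$ the negative edges are $45,56,16$. Multiplication by
$\chi_{14}$ turns them into the pentagon $12,24,46,56,15$, which gives (c).
Replacing $\lambda$ by $-\lambda$ amounts to the permutation $(12)(45)$, and
adding $\pi$ to $\lambda$ amounts to multiplication by $k^{(3)}$. $\square$

\medskip
It follows that the necessary conditions of Sec.~\ref{hs} are also sufficient.

\medskip\noindent{\bf Theorem 1} {\it For a state (\ref{form}) the following are
equivalent:

(i) it is separable;

(ii) it is a mixture of the sixty special quadruples, i.e.\ $t\in\cal L$;

(iii) it is PPT and satisfies the twelve inequalities (\ref{twelve}).}

\medskip\noindent{\it Proof.}--- Clearly (ii) implies (i), and (i) implies (iii)
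by the PPT criterion and Prop.~2. Assume (iii). Then $1+z\cdot t\geq0$ holds for
the vectors (a) by Prop.~1, for the vectors (b) by the first inequality in
(\ref{twelve}), and for the vectors (c) by the second. By Prop.~3 it holds for
all vertices of ${\cal L}^*$, so $t\in\cal L$. $\square$

\medskip
As an example, take $t=2sz^F$ with $0\leq s\leq\frac14$. Every star sum of $z^F$
vanishes, and $\chi_y$ is negative exactly on the edges adjacent to $y$. It
follows that
\begin{equation}
\chi_y\cdot z^F=4z^F_y,\qquad\text{with }z^F_0:=0 .
\label{eigen}
\end{equation}
So both $t$ and $-t$ are states. Since $k^{(a)}t=-t$ for the point $a$ avoided by
$F$, they are PPT. They satisfy the first inequality in (\ref{twelve}), and also
the realignment criterion \cite{real}, which here reads $\sum_e|t_e|\leq3$.
Nevertheless, by Theorem~1, they are separable only for $s\leq\frac15$.

The list in Prop.~3 contains nothing superfluous. The vectors (a) are vertices of
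the cube $[-1,1]^{15}\supset{\cal L}^*$. A point of ${\cal L}^*$ equal to $-1$ on
$S_6$ vanishes elsewhere, by (T1) and the odd chain (\ref{chain}), so the vectors
(b) are vertices. The example shows that (a) and (b) are not all the vertices,
and the vectors (c) form one orbit, so they are vertices too. They are distinct,
because for $x\neq0$ the vector $\chi_xz^F$ has a point with an odd number of
negative edges. Thus $\cal L$ has $32+6\cdot16+72\cdot16=1280$ facets.

The theorem also has a dual form. Let $\Lambda_z(I)=I$ and
$\Lambda_z(P_e)=z_eP_e$. Since
$\langle\psi|\Lambda_z(|\phi\rangle\langle\phi|)|\psi\rangle
=\frac14(1+z\cdot t(\phi,\psi))$, the map $\Lambda_z$ is positive iff
$z\in{\cal L}^*$. So a two-qubit Pauli-diagonal map is positive as soon as it is
positive on the sixty stabilizer states, and Prop.~3 lists the extreme points of
the set of such maps. Those of type (b) are Breuer--Hall maps \cite{bh}.

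\section{Inseparable $4\times4$ systems with maximally disordered subsystems:
information-theoretic characterizations}\label{info}

\subsection{Spectral characterization}

For two qubits, separability depends only on the largest eigenvalue, and this is
why the $\alpha$-entropy inequalities decide it \cite{hh}. In the present case
the positions of the eigenvalues matter as well. Arrange the labels $(m,n)$ in a
$4\times4$ table. A {\it cross} consists of the six labels that agree with a
given centre in exactly one position. The sixteen crosses are translates of each
other. Each of the six crosses through $0$ contains five anticommuting labels, so
these crosses are the sets $\{0\}\cup S_a$. Write $p(A)=\sum_{x\in A}p_x$.

\medskip\noindent{\bf Prop. 4} {\it A state (\ref{form}) is separable iff}
\begin{align}
p(C)&\leq\tfrac12&&\text{for every cross }C,\label{I}\\
\max_{x\in C}p_x&\leq\tfrac12\,p(C)&&\text{for every cross }C,\label{II}\\
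p(x+F)-p(x+F')&\leq\tfrac12&&\text{for every }x\in V\text{ and pentagon }F.
\label{III}
\end{align}

\noindent{\it Proof.}--- The sum $\sum_{e\in S_a}\chi_y(e)$ equals $5$ for $y=0$,
$-3$ for $y\in S_a$, and $1$ otherwise. The sum over all edges equals $15$ for
$y=0$ and $-1$ otherwise. Together with (\ref{fourier}) and (\ref{eigen}), this
gives
\begin{align*}
1+k^{(a)}\cdot t&=4\big[1-2p(\{0\}\cup S_a)\big],\\
1-\textstyle\sum_{e\in S_a}t_e&=4\big[p(S_a)-p_0\big],\\
1+z^F\cdot t&=1-2p(F)+2p(F').
\end{align*}
Multiplying $z$ by $\chi_x$ translates all labels by $x$. So
(\ref{I})--(\ref{III}) and $p_x\geq0$ are exactly the inequalities
$1+z\cdot t\geq0$ for the vectors of Prop.~3. $\square$

\medskip
Condition (\ref{I}) is the PPT condition. Condition (\ref{II}) is the two-qubit
criterion applied to $p$ conditioned on a cross: all R\'enyi entropies of this
conditional distribution must be at least $\ln2$. Condition (\ref{III}) has no
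two-qubit counterpart.

Two consequences show the relation to earlier work. First, let
$q_1\geq\dots\geq q_{16}$ be the ordered eigenvalues, and suppose that
$q_1+\dots+q_6\leq\frac12$. Then (\ref{I}) and (\ref{III}) are obvious. Moreover,
\[
q_1+\dots+q_6\leq q_7+\dots+q_{16}\quad\text{and}\quad
q_2+\dots+q_6\geq q_7+\dots+q_{11}.
\]
Hence $q_1\leq q_{12}+\dots+q_{16}$, which gives (\ref{II}). This recovers the
$4\times4$ theorem of Ref.~\cite{ph}.

Second, all equal-weight lattice states are now decided. If the support has at
least ten labels, then (\ref{III}) is automatic, and a PPT state is separable iff
no cross meets the support in exactly one label. A special quadruple satisfies
(\ref{II}), so it never meets a cross in exactly one label. The PPT state of rank
11 left open in Ref.~\cite{bk}, whose support is a union of special quadruples,
is therefore separable.

\subsection{Teleportation characterization}

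Standard teleportation \cite{tele} through the state (\ref{form}) realizes the
Pauli channel $\Lambda_t$ \cite{bb}. If the state is PPT, the fidelity averaged
over all pure inputs does not exceed the classical value \cite{hhh}. We show that
a finite list of restricted tasks nevertheless reveals all the bound entanglement
in the family.

Fix a set $E$ of edges and signs $s_e$, $e\in E$, known to everybody. A referee
draws $e\in E$ and $m=\pm1$ uniformly and in secret, and gives Alice the state
$(I+mP_e)/4$. After the transmission he measures $P_e$ on Bob's output, and he
accepts if the result is $s_em$. For a channel $\Lambda$ the probability of
acceptance is
\begin{equation}
{\cal F}_{E,s}=\frac12+\frac1{8|E|}\sum_{e\in E}s_e\,{\rm Tr}\,P_e\Lambda(P_e).
\end{equation}

\noindent{\bf Prop. 5} {\it Let $E$ be a star or the complement of a star. With
classical communication alone, the largest value of ${\cal F}_{E,s}$ is
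$\frac35$. A PPT state (\ref{form}) is inseparable iff standard teleportation
through it gives ${\cal F}_{E,s}>\frac35$ for one of these twelve sets $E$ and
some $s$.}

\medskip\noindent{\it Proof.}--- A classical strategy is a mixture of channels
$\Lambda(X)=\sum_jw_j\langle\phi_j|X|\phi_j\rangle|\psi_j\rangle\langle\psi_j|$
with $w_j\geq0$ and $\sum_jw_j=4$. The vector with components
$\frac14{\rm Tr}\,P_e\Lambda(P_e)$ is then a mixture of the $t(\phi_j,\psi_j)$,
and so it obeys (\ref{twelve}). For both kinds of set this gives
${\cal F}_{E,s}\leq\frac12+\frac1{10}$. A matching has one edge in a star and two
outside it, so the bound is attained by measuring one matching and preparing a
suitable joint eigenvector. For teleportation,
$\max_s{\cal F}_{E,s}=\frac12+\frac1{2|E|}\sum_{e\in E}|t_e|$, and the claim
follows from Theorem~1. $\square$

\medskip
For the example of Sec.~\ref{max} with $s=\frac14$, the acceptance probability
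is $\frac58$.

\section{Bell-diagonal states of other systems}\label{other}

One might expect the octahedron and $\cal L$ to be the first members of a
sequence of polytopes. For two qutrits the analogous ``kernel polytope'' is
already known to be too small \cite{bhn}. We show that no further polytope occurs
in any dimension.

\medskip\noindent{\bf Theorem 2} {\it The set ${\cal S}_G$ is a polytope iff
$G=\mathbb Z_2$ or $G=\mathbb Z_2^2$.}

\medskip\noindent{\it Proof.}--- The ``if'' part is Ref.~\cite{hh} and Theorem~1.
Conversely, let ${\cal S}_G$ be a polytope. By (\ref{sep}), each vertex is of the
form $t^0=t(\phi,\psi)$. There is a real linear functional $\ell$ such that
$\ell(t-t^0)\geq\|t-t^0\|$ on ${\cal S}_G$. Move $\phi$ along any smooth curve
$\phi(\epsilon)$ of unit vectors. The smooth function $\ell(t-t^0)$ is minimal at
$\epsilon=0$, so $\|t-t^0\|=O(\epsilon^2)$. If $t^0_y\neq0$, it follows that
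$\phi$ is a critical point of $u_y$ on the unit sphere. It is then an eigenvector
of both the Hermitian and the anti-Hermitian part of $W_y$. Thus
\begin{equation}
t^0_y\neq0\quad\Longrightarrow\quad\phi\text{ is an eigenvector of }W_y .
\label{vertex}
\end{equation}

Suppose that $G$ has an element $a$ of order at least 3, and let $y=(a,1)$. Let
$Q(b)$ be the probability that the results of measuring both subsystems in the
standard basis differ by $b$. Twirling does not change $Q$, so $Q$ is an affine
function of $t$. At $t(\phi,\psi)$ it equals
$Q(b)=\sum_g|\phi_{g+b}|^2|\psi_g|^2$. At a vertex with $t_y\neq0$, condition
(\ref{vertex}) gives $Q(b+a)=Q(b)$ for all $b$. Hence every vertex satisfies
\begin{equation}
|t_y|\leq\sum_b\min\{Q(b-a),Q(b),Q(b+a)\}.
\label{convex}
\end{equation}
The right-hand side is concave, so (\ref{convex}) holds on all of ${\cal S}_G$.
Now take $\phi=(2|0\rangle+|a\rangle)/\sqrt5$ and
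$\psi=(|0\rangle+2|a\rangle)/\sqrt5$. Then $t_y=4/25$, while $Q$ is supported on
$\{0,a,-a\}$ and $Q(a)=1/25$. The right-hand side of (\ref{convex}) is at most
$3/25$, a contradiction.

It remains to exclude $G=\mathbb Z_2^n$ with $n\geq3$. We use the anti-heptagon
example of Xu, Schwonnek and Winter \cite{xsw}. Write
$\sigma_{jkl}=\sigma_j\otimes\sigma_k\otimes\sigma_l$, and consider on the first
three qubits the operators
\[
\sigma_{330},\quad\sigma_{300},\quad\sigma_{010},\quad\sigma_{100},\quad
\sigma_{131},\quad\sigma_{232},\quad\sigma_{223}.
\]
Two of them commute only if they are neighbours in this cyclic order, so no three
have a common eigenvector. By (\ref{vertex}), the sum of the seven corresponding
correlations is at most 2 at every vertex. However, in the state
\[
\phi=\frac1{\sqrt{44}}\big(5|000\rangle+2|001\rangle+2|010\rangle+|011\rangle
+|100\rangle+2|101\rangle+2|110\rangle-|111\rangle\big),
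\]
with any further qubits in $|0\rangle$, the first five operators have mean value
$6/11$ and the last two have mean value $-6/11$. For $t(\phi,\phi)$ the sum is
therefore $252/121>2$, again a contradiction. $\square$

\section{Conclusion}

We have characterized the separable mixtures of products of two Bell states. They
form the polytope spanned by sixty stabilizer mixtures, and they are cut out of
the PPT states by twelve inequalities. This extends the octahedron theorem of
Ref.~\cite{hh} to a full Bell-diagonal simplex containing bound entanglement. It
also determines all entanglement-breaking Pauli channels and all positive
Pauli-diagonal maps on two qubits. Every bound entangled state of the family
beats the classical limit in a restricted teleportation task.

Unlike the two-qubit family, the states (\ref{form}) and their local unitary
images do not exhaust the states with maximally disordered subsystems. For a
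general $4\times4$ state, our conditions on the fifteen diagonal correlations are
only necessary for separability, although by twirling no stronger condition on
these correlations exists. For the Bell bases of all other finite abelian groups,
Theorem~2 shows that no finite set of linear inequalities can describe the
separable states. An explicit description of them remains open.

\end{document}
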